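\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Ed{{\mathcal E}}
\def\J{{\mathcal J}}
\def\Sw{{\mathcal W}}
\def\eps{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Deterministic Noise Sensitivity of Critical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crossings in critical bond percolation on $\Z^2$ are known to decorrelate when the vertical edges are resampled. We show that they also decorrelate when the vertical edges are \emph{flipped}, so that the second configuration is a function of the first. Equivalently, the number of vertical edges in the spectral sample is even with probability tending to $1/2$. The same holds when all edges are flipped, with a rate that is sharp up to a logarithm.

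Both statements follow from an inequality valid for every map that permutes the edges and flips some of them. Such a map decorrelates crossings at least as much as a weak random noise placed where it fails to look like a lattice symmetry. As consequences, we find the density of flips needed for decorrelation on a grid, and we show that a periodic map either is a symmetry or a duality, or makes crossings asymptotically independent.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s.intro}

Benjamini, Kalai and Schramm \cite{BKS} introduced noise sensitivity with planar percolation as their main example, and we begin with their setting. Let $\Ed$ be the edge set of $\Z^2$, and let $\omega\in\{0,1\}^{\Ed}$ be uniform, where $1$ means open. Edges are identified with their midpoints, and distances are measured in the supremum norm. All rectangles have integer corners and sides parallel to the axes. A \emph{crossing function} of a rectangle $\Lambda$ is the indicator of the event that an open path in $\Lambda$ joins two specified opposite sides. We write $f_n$ for the left-right crossing function of $[0,n]^2$, and $\alpha_4(n)$ for the probability of four alternating arms from an edge to distance $n$.

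For $U\subseteq\Ed$, let $\omega'$ be obtained from $\omega$ by resampling each edge of $U$ independently with probability $\eps$. Put
\[
N_\eps(h,U):=\Cov\bigl(h(\omega),h(\omega')\bigr).
\]
It was proved in \cite{BKS} that $N_\eps(f_n,\Ed)\to0$. Polynomial rates were obtained by Schramm and Steif \cite{SS}, and the exact order by Garban, Pete and Schramm \cite{GPS}. The last paper also proved Conjecture 5.1 of \cite{BKS}, which says that resampling only the vertical edges is enough to decorrelate $f_n$.

In all of these results the perturbation brings in fresh randomness. For $A\subseteq\Ed$, let $\omega^A$ be $\omega$ with every edge of $A$ flipped. Then $\omega^A$ is again uniform, but each of $\omega$ and $\omega^A$ determines the other. This leads to the problem of \emph{deterministic noise}; compare the closing chapter of open problems in \cite{GS}.

\begin{question}\label{q.main}
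If $A$ is the set of vertical edges, or the set of all edges, does $\Cov(f_n(\omega),f_n(\omega^A))$ tend to $0$? More generally, which fixed rearrangements of the edges decorrelate crossings?
\end{question}

We know of no earlier result on this question. In terms of Fourier coefficients,
\begin{equation}\label{e.alt}
\Cov\bigl(h(\omega),h(\omega^A)\bigr)=\sum_{S\ne\emptyset}(-1)^{|S\cap A|}\,\hat h(S)^2 .
\end{equation}
The known estimates say that $|S\cap A|$ is typically large, whereas \eqref{e.alt} asks about its parity. The next example shows that largeness cannot suffice.

\begin{example}\label{ex.dual}
Flip all the edges and then translate by $(1/2,1/2)$. This carries $\omega$ to its dual configuration, so macroscopic crossings remain strongly correlated. Without the translation, we will see that they become independent.
\end{example}

Our first result answers the first part of Question \ref{q.main}.

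\begin{theorem}\label{t.flip}
For every $\ell$ there is $C<\infty$ such that, if every edge is within distance $\ell$ of $A$, then for all $n$,
\[
\bigl|\Cov(f_n(\omega),f_n(\omega^A))\bigr|\le C\bigl(n\alpha_4(n)\bigr)^2 .
\]
For $A=\Ed$ and $n\ge2$, the left side is at least $c\,(n\alpha_4(n))^2/\log n$, where $c>0$ is a constant.
\end{theorem}

\noindent{\bf Remarks:} 1. The quantity $(n\alpha_4(n))^2$ decays polynomially, and it is the order of $N_\eps(f_n,\Ed)$ for fixed $\eps\in(0,1)$. The value $5/4$ for the four-arm exponent corresponds to $n^{-1/2+o(1)}$.

\noindent 2. The spectral sample $\mathcal S_n$ is the random set whose law is given by the squared Fourier coefficients of $2f_n-1$. Since $\E f_n\to1/2$, the theorem and \eqref{e.alt} give $\P(|\mathcal S_n\cap A|\text{ is even})\to1/2$.

\medskip
Decorrelation is not limited to a single event.

\begin{definition}
Configurations $\omega_n^1,\dots,\omega_n^m$, defined on a common probability space, have \emph{asymptotically independent crossings} if the following holds for every finite list of rectangles $\Lambda_i$ with specified directions. Let $X_n^j$ be the vector of crossing functions of the rectangles $n\Lambda_i$ in $\omega_n^j$. Then the law of $(X_n^1,\dots,X_n^m)$ and the product of its $m$ marginals differ by $o(1)$ in total variation.
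\end{definition}

\begin{theorem}\label{t.four}
Let $V$ and $H$ be the sets of vertical and horizontal edges. The four configurations $\omega,\omega^V,\omega^H,\omega^{\Ed}$ have asymptotically independent crossings.
\end{theorem}

We turn to general rearrangements. A \emph{signed permutation} is a map $\varphi$ of the form
\[
(\varphi\omega)(\pi e)=\omega(e)+a(e)\pmod 2,
\]
where $\pi$ is a bijection of $\Ed$ and $a\in\{0,1\}^{\Ed}$. We do not assume that $\pi$ moves edges by a bounded distance. A \emph{pattern} is a finite set of edges, called its support, with a value on each of them. Thus $\varphi$ sends patterns to patterns.

\begin{definition}\label{d.defect}
A \emph{cell} is one of the following patterns: the four edges at a vertex, all closed, or the four edges around a face, all open. An edge $e$ is a \emph{defect} of $\varphi$ if some cell containing $e$ is sent by $\varphi$ to a pattern that is not a cell. The set of defects is denoted by $D(\varphi)$.
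\end{definition}

Every edge lies in exactly four cells. Hence $e$ is not a defect precisely when $\varphi$ maps the cells at $e$ onto the cells at $\pi e$, and so $D(\varphi^{-1})=\pi D(\varphi)$. For the map $\omega\mapsto\omega^A$, every edge of $A$ is a defect. The map in Example \ref{ex.dual} has no defects.

A few edges near boundaries must be set aside. Call $e$ and $e'$ \emph{neighbours} if they lie in a common cell, or if $\pi e$ and $\pi e'$ do. Each edge has at most $17$ neighbours, itself included. Given two finite lists of rectangles, call $e$ \emph{interior} if, for each neighbour $e'$ of $e$,
\begin{itemize}
\item $e'$ is at distance more than $30$ from the boundaries of the rectangles in the first list, and
\item $\pi e'$ is at distance more than $30$ from the boundaries of those in the second list.
\end{itemize}
The number of other edges is at most a constant times the total perimeter. Our main result is the following.

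\begin{theorem}\label{t.main}
For every $r\ge0$ there is $\eps>0$ with the following property. Let $f$ and $g$ be crossing functions of rectangles $\Lambda$ and $\Lambda'$, let $\varphi$ be a signed permutation, and let $D^\circ$ be its set of interior defects. Let $U$ and $U'$ be the sets of edges within distance $r$ of $D^\circ\cap\Lambda$ and of $\pi D^\circ\cap\Lambda'$ respectively. Then
\[
\Cov(f,g\circ\varphi)^2\le N_\eps(f,U)\,N_\eps(g,U').
\]
\end{theorem}

Together with the results of \cite{GPS} on selective noise, the method also treats very sparse perturbations.

\begin{theorem}\label{t.sparse}
1. Let $\varphi_n$ be signed permutations such that every point of the plane is within distance $\rho_n\geq1$ of $D(\varphi_n)$, where $\rho_n^2=o(n^2\alpha_4(n))$. Then $\omega$ and $\varphi_n\omega$ have asymptotically independent crossings.

\noindent 2. This scale is sharp. Let $\rho_n$ be positive integers with $\rho_n^2/(n^2\alpha_4(n))\to\infty$, and let $A_n$ consist of the horizontal edges with left endpoint in $\rho_n\Z^2$. Then $\P(f_n(\omega)\ne f_n(\omega^{A_n}))\to0$.
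\end{theorem}

Call $\varphi$ \emph{periodic} if it conjugates a finite-index group of lattice translations to lattice translations.

\begin{corollary}\label{c.periodic}
Let $\varphi$ be a periodic signed permutation. Either $\varphi\omega$ is the image of $\omega$, or of its dual, under a fixed isometry of the plane, or else $\omega$ and $\varphi\omega$ have asymptotically independent crossings.
\end{corollary}

\noindent{\bf Remark:} For instance, moving every vertical edge one step to the right, while the horizontal edges stay in place, makes crossings asymptotically independent.

\medskip
The proof finds randomness that is already present in $\omega$. A crossing function ignores an edge whenever the other three edges of a cell take the cell's values. Near a defect there is therefore an edge that $g\circ\varphi$ ignores on some event, although it can be pivotal for $f$ on that event. Resampling the edge on that event leaves $g\circ\varphi$ unchanged and acts as a noise on $f$.

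We compare this noise with the usual one by a local modification, following the strategy of Aizenman and Grimmett \cite{AG} for essential enhancements. The quantity being compared is a variance rather than a probability. It is controlled by squared conditional probabilities of being pivotal, which also play a central role in \cite[Section 5]{GPS}.

Section \ref{s.fourier} collects the results that we quote. The local modification is carried out in Section \ref{s.surgery}, and the two noises are compared in Section \ref{s.compare}. Theorems \ref{t.main} and \ref{t.sparse} and Corollary \ref{c.periodic} are proved in Section \ref{s.defects}, and Theorems \ref{t.flip} and \ref{t.four} in Section \ref{s.flips}. Section \ref{s.discussion} describes what remains open.

\section{Fourier coefficients and selective noise}\label{s.fourier}

For $h$ depending on finitely many edges, let $\hat h(S)=\E[h\prod_{e\in S}(-1)^{\omega(e)}]$. Let $\E_K$ be the operator that averages over the edges in $K$, and let $\|\cdot\|$ be the $L^2$ norm. Then
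\begin{equation}\label{e.fourier}
\Var(\E_Kh)=\sum_{S\ne\emptyset,\ S\cap K=\emptyset}\hat h(S)^2,\qquad
N_\eps(h,U)=\sum_{S\neq\emptyset}(1-\eps)^{|S\cap U|}\,\hat h(S)^2 .
\end{equation}
In particular, $N_\eps(h,U)$ is the mean of $\Var(\E_Zh)$, where $Z$ contains each edge of $U$ independently with probability $\eps$.

We use three facts from \cite{GPS}. Let $m_n$ be the expected number of pivotal edges for $f_n$, which equals $\E|\mathcal S_n|$.

\begin{enumerate}
\item[(F1)] \cite[Sections 2.2 and 7]{GPS} We have $m_n\asymp n^2\alpha_4(n)$, and $cn^{-2+\delta}\le\alpha_4(n)\le Cn^{-1-\delta}$ for some $\delta>0$.
\item[(F2)] \cite[Theorem 1.1]{GPS} For $1\le p\le n$, we have $\P(0<|\mathcal S_n|<m_p)\le C(m_n/n)^2/(m_p/p)^2$.
\item[(F3)] \cite[Proposition 8.2]{GPS} Let $g_n$ be a crossing function of $n\Lambda$, with $\Lambda$ and the direction fixed, and let $A_n\subseteq\Ed$. If the largest disc in $n\Lambda$ that avoids $A_n$ has squared radius $o(n^2\alpha_4(n))$, then $\Var(\E_{A_n}g_n)\to0$. If $|A_n|\alpha_4(n)\to0$, then $\sum_{S\cap A_n\ne\emptyset}\hat g_n(S)^2\to0$.
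\end{enumerate}

By (F1), for each $s\geq1$ there is $p\le Cs^{1/\delta}$ with $m_p>s$, and $m_p/p\ge c/p$. Hence (F2) gives
\[
\P(0<|\mathcal S_n|\le s)\le Cs^{2/\delta}(n\alpha_4(n))^2 .
\]
(If $p>n$, the right side is bounded below and the claim is trivial.) Summing against $(1-\eps)^s$, we get
\begin{equation}\label{e.rate}
N_\eps(f_n,\Ed)\le C_\eps\,(n\alpha_4(n))^2 .
\end{equation}

\begin{lemma}\label{l.dense}
Let $g_n$ be as in (F3). Suppose that every point of the plane is within distance $\rho_n\ge1$ of $D_n\subseteq\Ed$, with $\rho_n^2=o(n^2\alpha_4(n))$, and that $|X_n|=O(n)$. Then $N_\eps(g_n,D_n\setminus X_n)\to0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Fix $q$. Tile the plane by squares of side $3\rho_n$, choose an edge of $D_n$ in the interior of each, and colour the squares periodically with $q\times q$ colours. This gives $q^2$ disjoint subsets of $D_n$, each satisfying the first hypothesis of (F3). By (F1), the set $X_n$ satisfies the second. So, apart from a total weight $o(1)$, the nonempty sets $S$ avoid $X_n$ and meet all $q^2$ subsets. The limit superior is thus at most $(1-\eps)^{q^2}$, and $q$ is arbitrary.
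\end{proof}

The next lemma is a standard use of the Harris inequality, in the manner of Newman \cite{N}.

\begin{lemma}\label{l.harris}
If $g_1,\dots,g_k$ are crossing functions and $h=F(g_1,\dots,g_k)$ takes values in $[0,1]$, then $N_\eps(h,U)\le k\sum_iN_\eps(g_i,U)$.
\end{lemma}

\begin{proof}
Let $u=\sum_ig_i$. Both $u+h$ and $u-h$ are increasing, and so are their images under $\E_Z$. The Harris inequality gives
\[
\Var(\E_Zu)-\Var(\E_Zh)=\Cov\bigl(\E_Z(u+h),\E_Z(u-h)\bigr)\ge0 .
\]
Now use $\Var(\E_Zu)\le k\sum_i\Var(\E_Zg_i)$ and average over $Z$.
\end{proof}

\section{Switches and a local modification}\label{s.surgery}

We first record why cells matter.

\begin{lemma}\label{l.blind}
Let $g$ be a crossing function of $\Lambda$, and let $x$ be an edge of a cell whose edges are at distance more than $2$ from $\partial\Lambda$. If $\omega$ agrees with the cell on its other three edges, then $x$ is not pivotal for $g$.
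\end{lemma}

\begin{proof}
The cell lies either outside $\Lambda$ or strictly inside it, and the first case is trivial. In the second case, either the three edges form an open detour around $x$, or they make $x$ a dead end.
\end{proof}

\begin{definition}\label{d.switch}
A \emph{switch} is a triple $(x,Y,\tau)$, where $x=uv$ is an edge, $Y$ is a set of at most seven other edges, and $\tau\in\{0,1\}^Y$. Let $\Z^2_\tau$ be obtained from $\Z^2$ by deleting $x$ and the closed edges of $Y$, and contracting the open edges of $Y$. The switch is \emph{free} if $u$ and $v$ are distinct in $\Z^2_\tau$, and no single vertex of $\Z^2_\tau$ meets all paths from $\{u,v\}$ to infinity.
\end{definition}

The edges of $Y$ may be anywhere in the plane. When there are three of them, cells are the only obstruction to being free.

\begin{lemma}\label{l.free}
Let $|Y|=3$. If $(Y,\tau)$ is not obtained by removing $x$ from a cell containing $x$, then $(x,Y,\tau)$ is free.
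\end{lemma}

\begin{proof}
If $u$ and $v$ are identified, then the open edges of $Y$ join them. These edges and $x$ then bound a face, which is excluded.

Suppose that a vertex $z$ separates $\{u,v\}$ from infinity. Let $j$ edges of $Y$ be open. Then $z$ represents a connected set $Z\subset\Z^2$ with $|Z|\le j+1$. Let $W$ be the set of lattice vertices in the components of $\Z^2_\tau-z$ that contain $u$ or $v$. It is finite and nonempty. Let $\partial W$ be its outer vertex boundary. Both ends of $x$ lie in $W\cup Z$, so each vertex of $\partial W\setminus Z$ is joined to $W$ by a closed edge of $Y$. Therefore
\begin{equation}\label{e.count}
|\partial W|\le|Z\cap\partial W|+(3-j)\le4 .
\end{equation}

If $|W|\ge2$, we may assume that $W$ meets two columns. Each of these columns contains two vertices of $\partial W$. There is one more to the left of all columns meeting $W$, and one more to the right. This contradicts \eqref{e.count}.

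So $W=\{u\}$, say, and $v\in Z$. Equality then holds throughout \eqref{e.count}. Thus $|Z|=j+1$, the set $Z$ consists of lattice neighbours of $u$, and every closed edge of $Y$ is incident to $u$. No two lattice neighbours of $u$ are adjacent, so $|Z|=1$ and $j=0$. Hence $Y$ consists of the other three edges at $u$, all closed, which is again excluded.
\end{proof}

For $r\ge0$, the \emph{block} of a switch is the set $B$ of edges within distance $r+31$ of $Y\cup\{x\}$. Its size is bounded in terms of $r$. Modifications like the following one are known to be delicate \cite{BBR}, and we use Menger's theorem to avoid drawing paths by hand.

\begin{lemma}\label{l.surgery}
Let $g$ be a crossing function of $\Lambda$. Let $(x,Y,\tau)$ be a free switch such that $x\in\Lambda$ and all edges of $Y\cup\{x\}$ are at distance more than $30$ from $\partial\Lambda$. Suppose that an edge $y$ within distance $r$ of $x$ is pivotal for $g$ in $\omega$. Then there is a configuration that agrees with $\omega$ outside $B$, equals $\tau$ on $Y$, and has $x$ pivotal for $g$.
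\end{lemma}

\begin{proof}
\emph{Boxes.} Surround each edge of $Y\cup\{x\}$ by the smallest rectangle that contains it in its interior. As long as two of these rectangles intersect, replace them by the smallest rectangle containing both. We end with disjoint rectangles of side at most $24$, which we call boxes. They avoid $\partial\Lambda$.

Discard the boxes lying outside $\Lambda$, since the edges there do not affect $g$. Call the others $Q_1,Q_2,\dots$, with $x\in Q_1$, and let $C_i$ be the boundary cycle of $Q_i$. Let $Q_0$ be the rectangle formed by the vertices of $\Lambda$ within distance $r+30$ of $x$. It contains $y$ and $Q_1$. Every edge with an endpoint in one of $Q_0,Q_1,Q_2,\dots$ belongs to $B$.

\emph{Two graphs.} In $\Lambda$, identify the two specified sides to vertices $s$ and $t$. Outside $B$, contract the edges that are open in $\omega$ and delete the closed ones. Call the result $G_0$. Since $y$ is pivotal, $s\ne t$ in $G_0$, and $G_0$ contains a simple path from $s$ to $t$ through $y$. Obtain $G_1$ from $G_0$ by deleting $x$ and the closed edges of $(Y,\tau)$, and contracting the open ones. The two graphs differ only in the interiors of the boxes.

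We claim that $G_1$ contains two vertex-disjoint paths from $\{u,v\}$ to $\{s,t\}$, where $x=uv$. By Menger's theorem, it is enough to fix a vertex $z$ of $G_1$ and find one such path that avoids $z$. If $z$ is not in the interior of a box, we also regard it as a vertex of $G_0$. Otherwise $G_0-z$ just means $G_0$.

\emph{Step 1: $G_0-z$ contains a path from $C_1$ to $\{s,t\}$.} Removing $y$ from the simple path above leaves two disjoint paths from $Q_0$ to $\{s,t\}$, and one of them avoids $z$. Moreover, the image of $Q_0$ in $G_0$ stays connected when $z$ is removed. Indeed, a vertex of $Q_0$ that is not on a specified side of $\Lambda$ is not identified with any other vertex. So removing $z$ removes from $Q_0$ at most one vertex or one whole side. Since $C_1\subset Q_0$, the step follows.

\emph{Step 2: $G_1-z$ contains a path from $C_1$ to $\{s,t\}$.} Take the path from Step 1. Replace each of its excursions into the interior of a box $Q_i$ by an arc of $C_i$ that avoids $z$. This is possible because $C_i$ is a cycle.

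\emph{Step 3: $G_1-z$ contains a path from $\{u,v\}$ to $C_1$.} Inside $Q_1$, the graph $G_1$ coincides with $\Z^2_\tau$. Since the switch is free, we can take a path from $\{u,v\}$ to infinity, avoiding $z$ if $z$ lies in $Q_1$, and stop it when it first reaches $C_1$.

As $C_1-z$ is connected, Steps 2 and 3 prove the claim. Now open the edges of the two disjoint paths, put $\tau$ on $Y$, and close all other edges of $B\setminus\{x\}$. In this configuration, $s$ is joined to $t$ if and only if $x$ is open.
\end{proof}

\section{Conditional resampling dominates selective noise}\label{s.compare}

Throughout this section we fix $r$, crossing functions $g_1,\dots,g_k$ of rectangles $\Lambda_1,\dots,\Lambda_k$, and a function $g_0=F(g_1,\dots,g_k)$ with values in $[0,1]$. We equip each switch $(x,Y,\tau)$ with a \emph{target}, which is a set $K$ of edges within distance $r$ of $x$. The switch is \emph{admissible} if
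\begin{itemize}
\item it is free;
\item all edges of $Y\cup\{x\}$ are at distance more than $30$ from every $\partial\Lambda_i$;
\item every $\Lambda_i$ that contains an edge of $K$ also contains $x$.
\end{itemize}

Let $\mathcal C=\{\omega|_Y=\tau\}$, and let $\partial_xh$ be the value of $h$ with $x$ open minus its value with $x$ closed. The operator
\[
\Pi h:=h-1_{\mathcal C}\,(h-\E_xh)
\]
resamples $x$ on the event $\mathcal C$ and does nothing otherwise. It is a conditional expectation that acts only on coordinates in $B$. We have $\Pi h=h$ exactly when $1_{\mathcal C}\,\partial_xh=0$. Operators that act on disjoint blocks commute. For a conditional expectation $T$, write
\[
\mathcal V(T):=\sum_{i=0}^k\Var(Tg_i).
\]

\begin{proposition}\label{p.hybrid}
There is $\eta=\eta(k,r)\in(0,1)$ such that, for every finite family $\J$ of admissible switches with disjoint blocks,
\[
\mathcal V\Bigl(\prod_{j\in\J}\Pi_j\Bigr)\le\sum_{i=0}^k\sum_{S\ne\emptyset}(1-\eta)^{|\{j\in\J:\ K_j\cap S\ne\emptyset\}|}\,\hat g_i(S)^2 .
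\]
\end{proposition}

\begin{proof}
Fix one switch, with data $x,\mathcal C,K,B,\Pi$. Let $T$ be a product, over the other switches $j$, of operators chosen from $I$, $\Pi_j$ and $\E_{K_j}$. Then $T$ is an orthogonal projection, it preserves positivity, and it acts only on coordinates outside $B$. We will show that
\begin{equation}\label{e.onestep}
\mathcal V(\Pi T)\le(1-\eta)\,\mathcal V(T)+\eta\,\mathcal V(\E_KT).
\end{equation}

For $1\le i\le k$, let $H_i$ be the event that some configuration agreeing with $\omega$ outside $B$ has a pivotal edge for $g_i$ in $K$. Let $b=b(r)$ be an upper bound on the size of a block. We have $\partial_xg_i\ge0$, and Lemma \ref{l.surgery} gives
\[
\E_B(1_{\mathcal C}\,\partial_xg_i)\ge2^{-b}\,1_{H_i}.
\]
(If $\Lambda_i$ contains no edge of $K$, then $H_i$ is empty.) The operator $\E_B$ is a contraction that commutes with $T$. Hence
\begin{align*}
\Var(Tg_i)-\Var(\Pi Tg_i)&=\|(I-\Pi)Tg_i\|^2=\tfrac14\|T(1_{\mathcal C}\,\partial_xg_i)\|^2\\
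&\ge\tfrac14\|T\E_B(1_{\mathcal C}\,\partial_xg_i)\|^2\ge4^{-b-1}\|T1_{H_i}\|^2 .
\end{align*}
The corresponding difference for $g_0$ is nonnegative, so
\begin{equation}\label{e.lower}
\mathcal V(T)-\mathcal V(\Pi T)\ge4^{-b-1}\sum_{i=1}^k\|T1_{H_i}\|^2 .
\end{equation}

Outside $\bigcup_iH_i$, changing the edges of $K$ one at a time changes none of $g_0,\dots,g_k$. Therefore $|g_l-\E_Kg_l|\le\sum_i1_{H_i}$ for $0\le l\le k$. By positivity of $T$,
\begin{equation}\label{e.upper}
\mathcal V(T)-\mathcal V(\E_KT)=\sum_{l=0}^k\|T(g_l-\E_Kg_l)\|^2\le k(k+1)\sum_{i=1}^k\|T1_{H_i}\|^2 .
\end{equation}
Inequalities \eqref{e.lower} and \eqref{e.upper} give \eqref{e.onestep} with $\eta=4^{-b-1}/(k(k+1))$.

Applying \eqref{e.onestep} to the switches one after the other, we find that $\mathcal V(\prod_j\Pi_j)$ is at most the mean of $\mathcal V(\E_Z)$. Here $Z$ is the union of the targets of a random subfamily, which contains each switch independently with probability $\eta$. The proposition now follows from \eqref{e.fourier}.
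\end{proof}

In our applications the blocks overlap, and we thin them at random.

\begin{lemma}\label{l.select}
Consider a finite family of sets, each of which meets at most $\Delta$ of the others. There is a random subfamily $\J$ of disjoint sets such that, for every subfamily $\mathcal A$ and every $\eta\in(0,1)$,
\[
\E\bigl[(1-\eta)^{|\J\cap\mathcal A|}\bigr]\le\bigl(1-2^{-\Delta-1}\eta\bigr)^{|\mathcal A|/(\Delta^2+1)} .
\]
\end{lemma}

\begin{proof}
Mark each set independently with probability $1/2$. Let $\J$ consist of the marked sets that meet no other marked set. Each set belongs to $\J$ with probability at least $2^{-\Delta-1}$. These events are independent for sets at mutual distance at least $3$ in the intersection graph. A greedy choice finds at least $|\mathcal A|/(\Delta^2+1)$ such sets in $\mathcal A$.
\end{proof}

\begin{corollary}\label{c.compare}
Let $\J$ be as in Lemma \ref{l.select}. Suppose that a subfamily $\Sw$ of the given sets consists of the blocks of admissible switches, and let $U$ be the union of their targets. Put $P=\prod_{j\in\J\cap\Sw}\Pi_j$. Then, for some $\eps=\eps(k,r,\Delta)>0$,
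\[
\E\bigl[\mathcal V(P)\bigr]\le\sum_{i=0}^kN_\eps(g_i,U)\le(k+1)\sum_{i=1}^kN_\eps(g_i,U),
\]
where the expectation is over $\J$. If $k=1$ and $g_0=g_1$, then $\E[\Var(Pg_1)]\le N_\eps(g_1,U)$.
\end{corollary}

\begin{proof}
Targets have at most $b$ edges, so a set $S$ meets the targets of at least $|S\cap U|/b$ switches in $\Sw$. Take these as $\mathcal A$ in Lemma \ref{l.select}, and use Proposition \ref{p.hybrid} and \eqref{e.fourier}. This gives the first inequality, and the last statement is that inequality divided by $2$. The second inequality follows from Lemma \ref{l.harris}.
\end{proof}

\section{Defects imply decorrelation}\label{s.defects}

We first attach a switch to each interior defect $e$ of $\varphi$. Since $\pi e$ is a defect of $\varphi^{-1}$, some cell containing $\pi e$ is mapped by $\varphi^{-1}$ to a pattern $(\Sigma,\sigma)$ that is not a cell. Note that $e\in\Sigma$, and that $\Sigma$ consists of neighbours of $e$. Choose $x\in\Sigma$ as follows.
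\begin{itemize}
\item If $\Sigma$ is not the support of a cell, take $x=e$.
\item If it is, then $\sigma$ differs from that cell on some edge. Take $x$ to be any other edge of $\Sigma$.
\end{itemize}
Let $Y=\Sigma\setminus\{x\}$ and $\tau=\sigma|_Y$. In both cases $x$ is within distance $1$ of $e$, and the switch $(x,Y,\tau)$ is free by Lemma \ref{l.free}. Since $e$ is interior, the edges of $\Sigma$ are at distance more than $30$ from the boundaries of the rectangles in the first list. In particular, each of these rectangles contains $x$ if and only if it contains $e$.

On the event $\{\omega|_Y=\tau\}$, the configuration $\varphi\omega$ agrees with a cell on its three edges other than $\pi x$. By Lemma \ref{l.blind},
\begin{equation}\label{e.invariant}
\Pi(h\circ\varphi)=h\circ\varphi
\end{equation}
whenever $h$ is a function of crossings of rectangles in the second list.

Finally, suppose that an edge lies in the block of the switch attached to $e$. Then it is within a bounded distance of a neighbour of $e$. So each edge lies in a bounded number of these blocks, and the bound does not depend on $\varphi$.

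\begin{proof}[Proof of Theorem \ref{t.main}]
We apply Section \ref{s.compare} with $r+1$ in place of $r$. To each $e\in D^\circ\cap\Lambda$ attach the switch above, with the edges within distance $r$ of $e$ as its target. These switches are admissible for $f$, and the union of their targets is $U$. Call this family $\Sw$.

The same construction for $\varphi^{-1}$, with the roles of $f$ and $g$ exchanged, gives switches that are admissible for $g$, with targets whose union is $U'$. Conjugate their operators by $\varphi$. A switch with block $B'$ then gives a conditional expectation that acts on the coordinates in $\pi^{-1}B'$. By \eqref{e.invariant} for $\varphi^{-1}$, it fixes $f$. Call this family $\Sw'$.

The blocks of $\Sw$ and the transported blocks of $\Sw'$ have bounded size, and each edge lies in a bounded number of them. Apply Lemma \ref{l.select} to all of them together, with $\Delta$ depending only on $r$. Let $P$ and $P'$ be the products of the selected operators from $\Sw$ and from $\Sw'$.

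These two conditional expectations commute, and we have $P(g\circ\varphi)=g\circ\varphi$ and $P'f=f$. Thus, for every outcome of the selection,
\[
\Cov(f,g\circ\varphi)=\Cov\bigl(P'f,P(g\circ\varphi)\bigr)=\Cov\bigl(Pf,P'(g\circ\varphi)\bigr).
\]
Apply the Cauchy--Schwarz inequality first to the covariance and then to the average over the selection. This gives
\[
\Cov(f,g\circ\varphi)^2\le\E[\Var(Pf)]\;\E[\Var(P'(g\circ\varphi))].
\]
Since $\varphi$ preserves the uniform measure, Corollary \ref{c.compare} bounds the two factors by $N_\eps(f,U)$ and $N_\eps(g,U')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sparse}]
For the first part, let $g_1,\dots,g_k$ be crossing functions of $n\Lambda_1,\dots,n\Lambda_k$, and use these rectangles for both lists. Let $g_0$ and $h$ be $[0,1]$-valued functions of $(g_1,\dots,g_k)$. To each interior defect $e$ that lies in one of the rectangles, attach the switch above with target $\{e\}$. These switches are admissible with $r=1$.

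Let $P$ be as in Corollary \ref{c.compare}, and let $X_n$ be the set of edges that are not interior, so that $|X_n|=O(n)$. By \eqref{e.invariant}, we have $\Cov(g_0,h\circ\varphi_n)=\Cov(Pg_0,h\circ\varphi_n)$. Hence
\[
\Cov(g_0,h\circ\varphi_n)^2\le\E[\Var(Pg_0)]\le(k+1)\sum_{i=1}^kN_\eps\bigl(g_i,D(\varphi_n)\setminus X_n\bigr),
\]
where $\eps$ depends only on $k$. The right side tends to $0$ by Lemma \ref{l.dense}. Taking $g_0$ and $h$ to be indicators of single values of the crossing vector gives the first part.

For the second part, $[0,n]^2$ contains $O(1+n^2/\rho_n^2)=o(1/\alpha_4(n))$ edges of $A_n$. Therefore, by (F3),
\[
\P\bigl(f_n(\omega)\ne f_n(\omega^{A_n})\bigr)=4\sum_{|S\cap A_n|\text{ odd}}\hat f_n(S)^2\longrightarrow0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.periodic}]
The set $D(\varphi)$ is invariant under a finite-index group of translations. If it is nonempty, Theorem \ref{t.sparse} applies with $\rho_n$ constant.

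Suppose that it is empty, so that $\varphi$ permutes the cells. The edges of $\Z^2$ are the vertices of the medial lattice, which is a rotated square lattice, and the supports of cells are its faces. Two distinct edges are adjacent in the medial lattice exactly when they lie in two common cells. So $\pi$ is an automorphism of the medial lattice, and is therefore induced by an isometry.

This isometry either preserves the two chessboard classes of faces or exchanges them. The values on the cells force $a\equiv0$ in the first case and $a\equiv1$ in the second. In the first case $\varphi\omega$ is the image of $\omega$, and in the second it is the image of the dual of $\omega$.
\end{proof}

\section{Flipping a fixed set of edges}\label{s.flips}

\begin{proof}[Proof of Theorem \ref{t.flip}]
Take $\varphi\omega=\omega^A$ and $f=g=f_n$. Every edge of $A$ at distance more than $31$ from the boundary of the square is an interior defect. Hence, for $n$ large in terms of $\ell$, every edge of the square is within distance $r=2\ell+40$ of an interior defect lying in the square. Theorem \ref{t.main} gives
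\[
|\Cov(f_n(\omega),f_n(\omega^A))|\le N_\eps(f_n,\Ed),
\]
and \eqref{e.rate} yields the upper bound. The remaining values of $n$ are absorbed into $C$.

For the lower bound we use Talagrand's inequality \cite[Theorem 1.1]{T}. It states that increasing $\{0,1\}$-valued functions $f$ and $g$ satisfy $\Cov(f,g)\ge cw/\log(e/w)$. Here $w=\sum_yI_y(f)I_y(g)$, and $I_y$ is the probability that $y$ is pivotal. The function $g(\omega)=1-f_n(\omega^{\Ed})$ is increasing and has the same influences as $f_n$. By Cauchy--Schwarz and (F1),
\[
w\ge c\,m_n^2/n^2\ge c'(n\alpha_4(n))^2\ge c''n^{-2},
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.four}]
We use a single switch that is ignored by all three flipped configurations. Let $x=uv$ be horizontal, with $u$ on the left. Let $Y$ consist of the following seven edges:
\begin{itemize}
\item the four vertical edges at $u$ and $v$, and the horizontal edge to the right of $v$, all open in $\tau$;
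\item the horizontal edge to the left of $u$, and the top edge of the face above $x$, both closed in $\tau$.
\end{itemize}
The upward vertical rays from $u$ and from $v$ remain disjoint in $\Z^2_\tau$, so this switch is free.

Suppose that $\omega|_Y=\tau$. In $\omega^V$, the other three edges at $u$ are closed. In $\omega^{\Ed}$, the other three edges at $v$ are closed. In $\omega^H$, the other three edges of the face above $x$ are open. So Lemma \ref{l.blind} applies to $x$ in all three configurations.

Let $g_1,\dots,g_k$ be crossing functions of $n\Lambda_1,\dots,n\Lambda_k$. Place the switch at every horizontal edge $x$ that lies in one of these rectangles and is at distance more than $32$ from all their boundaries. Give it as target the edges within distance $1$ of $x$. These switches are admissible with $r=1$, their blocks have bounded overlap, and their targets cover all but $O(n)$ edges of the rectangles.

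Let $P$ be as in Corollary \ref{c.compare}. It fixes every $[0,1]$-valued function $h$ of the crossing vectors of $\omega^V$, $\omega^H$ and $\omega^{\Ed}$. So for every $[0,1]$-valued function $g_0$ of the crossing vector of $\omega$, Corollary \ref{c.compare} and Lemma \ref{l.dense} give
\[
\Cov(g_0,h)^2\le\E[\Var(Pg_0)]\longrightarrow0 .
\]
Thus the crossing vector of $\omega$ is asymptotically independent of the other three taken together. The sets $\emptyset,V,H,\Ed$ form a group under symmetric difference, so the same is true for each of the four configurations. This implies mutual asymptotic independence.
\end{proof}

\section{Discussion on sharper results and other maps}\label{s.discussion}

\subsection{A converse for arbitrary sets}

Theorem \ref{t.main} bounds a deterministic perturbation by a random one. We have shown that the resulting criterion is sharp for grids, but we have not proved a converse for arbitrary sets $A_n$. The sum \eqref{e.alt} might be small through cancellation even when $|S\cap A_n|$ stays bounded.

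\begin{question}
Do $\omega$ and $\omega^{A_n}$ have asymptotically independent crossings if and only if the same is true when $A_n$ is resampled instead of flipped?
\end{question}

\subsection{Other moduli and other lattices}

Our results show that $|\mathcal S_n|$ is asymptotically uniform modulo $2$. For other moduli, the analogue of $\Pi$ no longer preserves positivity, and the proof of Proposition \ref{p.hybrid} does not apply.

On the triangular lattice, flipping all sites is a duality, so the analogue of Theorem \ref{t.flip} fails for that set. A version of Theorem \ref{t.main} for site percolation would need a different list of cells and a replacement for Lemma \ref{l.free}.

\end{document}
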